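# Global well-posedness and unconditional uniqueness for the Zakharov–Kuznetsov equation on strips and cylinders in $H^s$, $s>3/10$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Zakharov–Kuznetsov equation on a strip, with Dirichlet, Neumann, mixed or periodic boundary conditions, is globally well posed in $H^s$ for $3/10<s<2$. No weights or smallness are assumed, and uniqueness holds among all weak solutions in $L^\infty_tH^s$. On the cylinder, the previous thresholds were $s>3/4$ locally and $s>11/13$ globally, and Picard iteration is known to fail below $3/4$.

## 1. Introduction

We study real solutions of
$$u_t+\partial_x\Delta u+uu_x=0,\qquad u(0)=u_0, \tag{1.1}$$
on $\Sigma=\mathbb R\times(0,y_0)$, with Dirichlet, Neumann, mixed or periodic conditions in $y$. Let $H^s$ be the domain of $(1-\Delta)^{s/2}$ under the given condition. For $s<1/2$ this is the usual Sobolev space.

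Following [FB], a *weak solution* is a function $u\in L^\infty(0,T;L^2)$ such that
$$\int_0^T\!\!\int_\Sigma \Big(u(\phi_t+\partial_x\Delta\phi)+\tfrac12u^2\phi_x\Big)+\int_\Sigma u_0\phi(0)=0$$
for all $\phi\in C_c^\infty([0,T]\times\overline\Sigma)$ that satisfy the boundary condition and vanish at $t=T$.

**Known results.** Faminskii and Baykova [FB] constructed global weak solutions for $L^2$ and $H^1$ data under all four conditions. They proved uniqueness for $H^1$ data with the weight $(1+x_+)^{1/2}$, in a weighted class with local smoothing.

More is known on the cylinder $\mathbb R\times\mathbb T$:

- Local well-posedness holds for $s>3/2$ (Linares–Pastor–Saut [LPS]), $s\ge1$ (Molinet–Pilod [MP]), $s>9/10$ (Osawa [O]) and $s>3/4$ (Cao-Labora [CL]).
- Cao-Labora also reached $s>1/2$ under an extra low-frequency condition. He showed that $3/4$ and $1/2$ are the respective limits of Picard iteration.
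- Global well-posedness holds for $s\ge1$ [MP], $s>29/31$ (Osawa–Takaoka [OT]) and $s>11/13$ (Nowicki-Koth [NK]).

**The result.** Let $\psi_k$ be the normalized transverse eigenfunctions, $-\psi_k''=k^2\psi_k$. For $\zeta=(\xi,k)$, let $\hat f(\zeta)$ be the coefficient of $e^{ix\xi}\psi_k(y)$ in $f$. With $\langle a\rangle=1+|a|$, set
$$d(\zeta)=|\xi|+\langle\zeta\rangle^{-1/5},\qquad \|f\|_Z=\|d^{-1/2}\hat f\|_{L^2}\lesssim\|f\|_{H^{1/10}}.$$

**Theorem.** *Let $3/10<s<2$ and impose any of the four boundary conditions.*

*(a) Every real $u_0\in H^s$ generates a global weak solution $u\in C([0,\infty);H^s)$, whose norm grows at most polynomially. For every $T$, the map $u_0\mapsto u$ is continuous from $H^s$ to $C([0,T];H^s)$.*

*(b) This is the only weak solution in $L^\infty(0,T;H^s)$. More precisely, any two weak solutions in that space satisfy*
$$\sup_{[0,T]}\|u(t)-\tilde u(t)\|_Z\le C\|u_0-\tilde u_0\|_Z, \tag{1.2}$$
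*where $C$ depends only on $s$, $T$, the width, and their $L^\infty_tH^s$ norms.*

The global theory therefore extends below both Picard thresholds. For Dirichlet and mixed conditions, uniqueness without weights appears to be new even in the energy space. We do not prove that $3/10$ is optimal, and the range $0\le s\le3/10$ remains open.

**Method.** We use frequency-dependent time intervals [IKT], a modified energy [CKSTT], and difference estimates in a regularized $\dot H_x^{-1/2}$ norm (compare [IT] for the Benjamin–Ono equation).

The main new tool is Proposition 2, a trilinear estimate of nonlinear Loomis–Whitney type [BCW]. Such estimates were applied to (1.1) on $\mathbb R^2$ and $\mathbb T^2$ in [K, KS]. Where transversality fails, we use the order of contact of two conics instead. We also show that the energy symbols are small at the resonance $(k,k),(-k,k),(0,-2k)$, which is the obstruction found in [CL].

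## 2. Notation and elementary estimates

It suffices to use test functions $\phi_0(t,x)\psi_k(y)$, because the expansion of a general test function converges in $H^2\subset L^\infty$. Even reflection turns the Neumann problem into the periodic one and the mixed problem into the Dirichlet one. Uniqueness preserves the reflection symmetry. After scaling, two cases remain:

- $\Sigma=\mathbb R\times\mathbb T$, with $\psi_k\propto e^{iky}$, $k\in\mathbb Z$;
- $\Sigma=\mathbb R\times(0,\pi)$, with $\psi_k\propto\sin ky$, $k\ge1$.

Fix $s_0=3/10+\eta\le s$ with $0<\eta\le1/200$, and then fix $0<\epsilon\ll\eta$.

### Frequencies

Put $\omega(\zeta)=\xi^3+\xi k^2$ and $v=\partial_\xi\omega=3\xi^2+k^2$. Let $D_1=\{|\zeta|<2\}$, and let $D_N=\{N\le|\zeta|<2N\}$ for dyadic $N\ge2$. Write $u_N=P_Nu$ for the sharp projection onto $D_N$.

A *block* is the set of triples $\zeta_j\in D_{N_j}\subset\mathbb R\times\mathbb Z$ with $\xi_1+\xi_2+\xi_3=0$. It carries the measure $d\xi_1d\xi_2$ times counting measure in $k_1,k_2,k_3$. We label it so that
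$$N:=N_1\ge N_2\ge N_3=:K.$$
There are $O(\log^2(2N))$ blocks with a given $N$. A block is *balanced* if $K>N/8$. Throughout, $\{i,j,h\}=\{1,2,3\}$ and $v_j=v(\zeta_j)$.

On a block, and for $L\geq1$, define
$$\Omega=\sum_j\omega(\zeta_j),\qquad G=\max_{i,j}|v_i-v_j|,\qquad \lambda=\min|k_1\pm k_2\pm k_3|,$$
$$M=\max_j|\xi_j|,\qquad \sigma=(M\min_j|\xi_j|)^{1/2},$$
$$\Theta=\max_j\frac{d(\zeta_j)}{N_j}\sim K^{-6/5}+\max_j\frac{|\xi_j|}{N_j},\qquad \Gamma=\frac{G^{1/2}+\sigma+(LN)^{1/4}}N .$$
On unbalanced blocks $G\sim v_1-v_3\sim N^2$, so $\Theta\lesssim1\lesssim\Gamma$. On every block
$$\big||\zeta_1|-|\zeta_2|\big|\lesssim K+\lambda,\qquad |v_1-v_2|\lesssim N(K+\lambda). \tag{2.1}$$

We have $\int_\Sigma u_1u_2u_3=\int \mathfrak c\,\hat u_1\hat u_2\hat u_3$, where the coefficient $\mathfrak c(k_1,k_2,k_3)$ satisfies
$$|\mathfrak c|\lesssim\frac1{\langle\lambda\rangle}\,\frac K{K+\lambda}\,\frac{N_2}N. \tag{2.2}$$
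In the periodic case this is clear, since $\mathfrak c$ is supported on $\sum k_j=0$.

In the Dirichlet case, $\int_0^\pi\prod\sin k_jy\,dy$ vanishes when $\sum k_j$ is even. Otherwise its modulus is
$$\frac{4k_1k_2k_3}{\prod_{\pm,\pm}|k_1\pm k_2\pm k_3|}\lesssim\frac1\lambda\,\frac{k_{\min}}{k_{\min}+\lambda}\,\frac{k_{\rm med}}{k_{\max}}.$$
If $N_2\le N/8$, then $|\xi_1|\le N/2$ and so $k_{\max}\sim N$. This proves (2.2).

The quantities $\Omega,G,\lambda,M,\sigma,\Theta,\Gamma$ are even in each $k_j$. After splitting into four parts and changing signs, we may always assume that $\lambda=|l|$, where $l=k_1+k_2+k_3$. We write $\ell=(0,l)$.

### Norms

For an interval $I=[t_0,t_0+|I|]$, let $\|u\|_{X^\pm(I)}$ be the $H^{1/2\pm\epsilon}((0,1);L^2)$ norm of
$$r\mapsto e^{t\partial_x\Delta}u(t),\qquad t=t_0+|I|r.$$
Define
$$[u]_L=\sup_{|I|\le1/L}\|u\|_{X^+(I)},\qquad \|F\|_{*,I}=\sup_{\|\chi\|_{X^-(I)}\le1}\Big|\int_I\!\int_\Sigma F\chi\Big|.$$
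The first supremum runs over subintervals of the time interval under consideration. Thus $[u]_L$ is nonincreasing in $L$ and controls $\sup_t\|u(t)\|_2$.

On $(0,1)$ one has $\|f\|_{H^{1/2+\epsilon}}\lesssim\|f\|_{L^2}+\|f'\|_{H^{-1/2+\epsilon}}$. Hence
$$\|u\|_{X^+(I)}\lesssim\sup_I\|u\|_2+\|(\partial_t+\partial_x\Delta)u\|_{*,I}. \tag{2.3}$$

For a kernel $q$ on a block, let $\|q\|_L$ be the least constant such that
$$\Big|\int_I\!\int q\,\hat u_1\hat u_2\hat u_3\Big|\le L^{-1}\|q\|_L\prod_j\|u_j\|_{X^-(I)}\qquad\text{whenever }|I|\le1/L.$$
Splitting an arbitrary interval $J$ into $\lceil L|J|\rceil$ equal pieces gives
$$\Big|\int_J\!\int q\,\hat u_1\hat u_2\hat u_3\Big|\lesssim(|J|+L^{-1})\|q\|_L\prod_j[u_j]_L. \tag{2.4}$$
By scaling and the embedding $H^{1/2-\epsilon}\subset L^{1/\epsilon}$, any factor $[u_j]_L$ may be replaced by $\langle L|J|\rangle^\epsilon\|u_j\|_{X^-(J)}$.

The notation $\lessapprox$ allows a factor $C_\epsilon(NL)^{C\epsilon}$, with $C$ absolute. Since $\sum_{|l|\lesssim N}\langle l\rangle^{-1}\lessapprox1$, a factor $\langle\lambda\rangle^{-1}$ in a kernel can be spent to *fix $l$*.

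For a subset $S$ of a block we use the following notation.

- $S_\tau=S\cap\{|\Omega-\tau|\le3L\}$.
- $\mu_j$ is the supremum, over $\tau$ and $\zeta_j$, of the measure of the fibre of $S_\tau$ over $\zeta_j$.
- $\nu_j(S)$ is the largest number of values of $k_j$ that occur in $S$ with $\zeta_i,\zeta_h$ fixed.

**Lemma 1.** *Let $|q|\le1_S$.*

*(a) For each $j$,*
$$\|q\|_L\lessapprox\sup_\tau\sup_{\|f_1\|_2=\|f_2\|_2=\|f_3\|_2=1}\int_{S_\tau}|f_1(\zeta_1)f_2(\zeta_2)f_3(\zeta_3)|\le\sup_\tau(\mu_j\nu_j(S_\tau))^{1/2}.$$

*(b) If $|\Omega|\ge\Omega_0$ on $S$, then $\|q\|_L\lessapprox(L/\Omega_0)^{1/2}\max_j(\mu_j\nu_j(S))^{1/2}$.*

*(c) If $l$ is fixed, then $\nu_j\le1$, and one may assume that each $k_j$ lies in an interval of length $O(K)$.*

*Proof.* Normalize $\|u_j\|_{X^-(I)}=1$. Regard $1_I(t)e^{-it\omega}\hat u_j(t,\zeta)$ as a function of $r=L(t-t_0)$. Let $f_j^n(\zeta)$ be the $L^2(n,n+1)$ norm of its Fourier transform in $r$. Extension by zero and compression are bounded on $H^{1/2-\epsilon}$, so
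$$\sum_n\langle n\rangle^{1-2\epsilon}\|f_j^n\|_2^2\lesssim1,\qquad \sum_{\langle n\rangle\lesssim Q}\|f_j^n\|_2\lesssim Q^\epsilon .$$
The trilinear integral is at most
$$CL^{-1}\sum_{n_1,n_2,n_3}\int_{S_{-L(n_1+n_2+n_3)}}f_1^{n_1}f_2^{n_2}f_3^{n_3}.$$
Split this sum according to the dyadic size $Q$ of $\max_j\langle n_j\rangle$. Only terms with $|\sum n_j|\lesssim N^3$ occur.

The sum of $\prod\|f_j^{n_j}\|_2$ is $O(Q^{3\epsilon})$. When $Q\gg N^3$, two indices have size $Q$, and the sum is $O(N^3Q^{-1+3\epsilon})$. This gives the first inequality in (a). The second is Cauchy–Schwarz.

In (b) we have $Q\gtrsim\langle\Omega_0/L\rangle$. If $\langle n_j\rangle\sim Q$, apply Cauchy–Schwarz jointly in $n_j$ and the frequencies, and then sum over $n_i,n_h$. The result is $O((\mu_j\nu_j(S))^{1/2}Q^{-1/2+3\epsilon})$, which proves (b).

For (c), partition $k_1$ into intervals of length $K$. The corresponding ranges of $k_2$ have bounded overlap, so the pieces sum by Cauchy–Schwarz. ∎

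With $\zeta_j,k_i,k_h$ fixed, $\Omega$ is a quadratic polynomial in $\xi_i$. Its first and second derivatives are $v_i-v_h$ and $-6\xi_j$. With $\zeta_i,\zeta_h$ fixed, $\Omega=\xi_jk_j^2+\text{const}$. Hence, on $S_\tau$,
$$|\{\xi_i\}|\lesssim\min\Big\{\frac L{\inf_S|v_i-v_h|},\Big(\frac L{|\xi_j|}\Big)^{1/2}\Big\},\qquad \nu_j(S_\tau)\lesssim\Big\langle\frac L{\inf_S|\xi_j|}\Big\rangle^{1/2}. \tag{2.5}$$
We call $|\{\xi_i\}|$ the *$\xi$-measure*.

## 3. The trilinear estimate

**Proposition 2.** *If $L\ge N^{3/5}$ and $|q|\le\langle\lambda\rangle^{-1}\min(\Theta,\Gamma)$, then*
$$\|q\|_L\lessapprox\mathcal B:=L^{1/2}N^{-1}\langle L/K\rangle^{1/4}.$$

Counting transverse modes directly would lose $K^{1/2}$. The next lemma avoids this loss.

**Lemma 3.** *For each $c_1>0$ there is $0<c_0\le\min(c_1,1/2)$ with the following property. Let $K\ge2$, $|l|\le c_0K$, $0<\theta\le1$ and $g>0$. Put $z_j=(\xi_j/\theta,k_j)$. Let $S$ be the part of a block where*
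$$\textstyle\sum k_j=l,\qquad |\xi_j|\le2\theta N_j,\qquad |z_1\wedge z_3|\ge c_1NK,\qquad G\ge g.$$
*Then, uniformly in $\tau$,*
$$\int_{S_\tau}|f_1f_2f_3|\lesssim(L/g)^{1/2}\langle L/(\theta K)\rangle^{1/4}\prod_j\|f_j\|_2.$$

*Proof.* For $z=(x,y)$, put
$$\omega_\theta(z)=\theta^2x^3+xy^2,\qquad V=\nabla\omega_\theta,\qquad H(z)=\nabla^2\omega_\theta=\begin{pmatrix}6\theta^2x&2y\\2y&2x\end{pmatrix}.$$
Then $\Omega=\theta\sum\omega_\theta(z_j)$ and $V(z)=\frac12H(z)z$. The form $H(z)[a,b]$ is symmetric and trilinear in $z,a,b$.

Consider two triples $\mathbf z,\mathbf z'$ of points of $\mathbb R^2$, each with sum $\ell$, such that $z_j=z_j'$. Freeze $z_i$ and $z_h'$. The sums of $\omega_\theta$ over the two triples are then quadratic polynomials $\Phi,\Phi'$ in $z_j$, with
$$\nabla\Phi=V(z_j)-V(z_h),\qquad \nabla^2\Phi=H(\ell-z_i),$$
$$\nabla\Phi'=V(z_j)-V(z_i')=\tfrac12H(\ell-z_h')(z_j-z_i'),\qquad \nabla^2\Phi'=H(\ell-z_h').$$
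The vector field $Y=(\nabla\Phi)^\perp$ is tangent to the level curves of $\Phi$. It satisfies $|Y|\lesssim N^2$ and
$$Y\Phi'=\nabla\Phi'\cdot Y,\qquad Y^2\Phi'=\nabla^2\Phi'[Y,Y]+\nabla\Phi'\cdot(\nabla^2\Phi\,Y)^\perp.$$

**Claim.** $S$ is covered by $O(1)$ cells, each defined by $O(1)$ polynomial inequalities of bounded degree. Each cell has an ordering $(i,j,h)$ for which $|v_j-v_h|\gtrsim g$ and, whenever $\mathbf z,\mathbf z'$ lie in the cell,
$$|Y\Phi'|\gtrsim KN^3\quad\text{or}\quad|Y^2\Phi'|\gtrsim KN^4. \tag{3.1}$$

We use compactness in the parameters $\theta$, $t=K/N$, $a=z_1/N$ and $b=z_3/K$. Since $N_2\ge N/5$, they lie in the compact set defined by
$$\theta,t\in[0,1],\qquad |a|,|b|\le3,\qquad |a\wedge b|\ge c_1,$$
$$\theta^2x^2+y^2\ge10^{-2}\quad\text{for }(x,y)=a,\ b,\ a+tb.$$
The quantities $Y\Phi'/(KN^3)$ and $Y^2\Phi'/(KN^4)$ are continuous in $(\theta,t,a,b,a',b',l/K)$ for $t>0$. For the ordering $(1,2,3)$ they are polynomials, so continuity extends to $t=0$. It therefore suffices to check that they do not both vanish when $\mathbf z=\mathbf z'$ and $l=0$. A finite cover by balls then gives the cells and the constant $c_0$.

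*Points with $t=0$.* Use the ordering $(1,2,3)$, for which $|v_2-v_3|\gtrsim N^2\gtrsim g$ nearby. After normalization $Y=V(a)^\perp$, and
$$H(a)Y=\tfrac12\det H(a)\,a^\perp.$$
The first quantity is $b\cdot H(a)Y$. Since $a\wedge b\ne0$, it vanishes only if $H(a)Y=0$. In that case $V(Y)\cdot a=0$, and the second quantity equals $-2V(Y)\cdot b$. If this also vanished, we would have $V(Y)=0$. But the first component of $V(Y)$ is at least $Y_2^2=V(a)_1^2>0$.

*Points with $t>0$.* We find an index $j$ for which both orderings of $i,h$ work. This suffices, since one of them has $|v_j-v_h|\ge G/2$, and we may split the cell accordingly. The $z_j$ are pairwise independent. Write $V_j=V(z_j)$.

If $V_1,V_2,V_3$ are not collinear, then $Y\Phi'\ne0$ for every ordering. Otherwise write $V_j=V_0+\beta_jn$ with $|n|=1$. Put $e=n^\perp$ and $\alpha_j=H(z_j)[e,e]$. Then
$$Y^2\Phi'=(\beta_j-\beta_h)\big[\alpha_i(\beta_j-\beta_i)-\alpha_h(\beta_j-\beta_h)\big]. \tag{3.2}$$

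Suppose that the $\beta_j$ are distinct and that the bracket vanishes for all three $j$. Multiplying the three cyclic identities gives $\alpha_1\alpha_2\alpha_3=-\alpha_1\alpha_2\alpha_3$. So one $\alpha_j$ vanishes, and then all do. Since $\alpha_j=2V(e)\cdot z_j$, we get $V(e)=0$. This forces $\theta=0$ and $e=(\pm1,0)$. The numbers $V_j\cdot e$ are equal, so $y_1^2=y_2^2=y_3^2$. Together with $\sum y_j=0$, this gives $y_j=0$ for all $j$, contradicting independence.

Suppose instead, after relabelling, that $V_1=V_2$. With $w=z_1-z_2\neq0$, this says $H(w)z_3=0$. It follows that $V_1=\frac14(V(w)+V_3)$ and $V(w)\cdot z_3=0$. Therefore
$$(V_3-V_1)\cdot z_3=\tfrac94\omega_\theta(z_3).$$
This is nonzero. Otherwise $x_3=0$, so $H(z_3)$ is invertible, contradicting $H(z_3)w=0$. Thus $\beta_3\ne\beta_1$, and $e$ is not parallel to $z_3$. The nonzero symmetric matrix $H(w)$ has kernel $\mathbb Rz_3$, so $\alpha_1-\alpha_2=H(w)[e,e]\ne0$. By (3.2), $j=3$ works. This proves the claim.

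Now restrict to one cell. Apply Cauchy–Schwarz first in $\zeta_j$ and then on each fibre over $\zeta_j$. This gives
$$\int_{S_\tau}|f_1f_2f_3|\le\prod\|f_j\|_2\ \sup_{\zeta_i,\zeta_h'}\big|\{\zeta_j\in\mathbb R\times\mathbb Z:\mathbf z,\mathbf z'\in S_\tau\}\big|^{1/2}.$$
We have $|\partial_{\xi_j}\Omega|=|v_j-v_h|\gtrsim g$. By a change of variables, the last measure is at most $CL/g$ times the largest number of admissible points with $k_j\in\mathbb Z$ on a level curve of $\Phi$.

By (3.1), the admissible part of this conic is nonsingular. By Bézout's theorem, it consists of $O(1)$ points and arcs, on each of which one alternative in (3.1) holds throughout.

On such an arc $k_j$ is strictly monotone, and $\Phi'$ varies by $O(L/\theta)$. So the flow of $Y$ traverses the arc in time $O(L/(\theta KN^3))$ or $O((L/(\theta KN^4))^{1/2})$. The variation of $k_j$ is therefore at most a constant times
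$$\min\Big\{N,\frac L{\theta KN}\Big\}+\Big(\frac L{\theta K}\Big)^{1/2}\lesssim\Big(\frac L{\theta K}\Big)^{1/2}.$$
There are thus $O(\langle L/(\theta K)\rangle^{1/2})$ admissible points, which proves the lemma. ∎

### Proof of Proposition 2

With $l$ fixed, $\mu_1\lesssim K^2$, so $\|q\|_L\lessapprox K$. We may therefore assume that $N$ is large and $L\le N^3$.

**Case 1: $K=1$ or $\max_j|\xi_j|/N_j\le K^{-6/5}$.** Here $\Theta\lesssim K^{-6/5}$. Fix $l$.

On an unbalanced block, (2.5) gives $\mu_2\lesssim KL/N^2$, and Lemma 1(a) suffices. On a balanced block, $M\lesssim N^{-1/5}$, so $\mu_1\lesssim N^{4/5}$. Hence $\|q\|_L\lessapprox N^{-4/5}\le\mathcal B$.

In the remaining cases we localize dyadically, with $\lessapprox1$ pieces, in $M$, $\langle\sigma\rangle$ and
$$\theta<\max_j|\xi_j|/N_j\le2\theta,\qquad \langle\lambda\rangle\sim\Lambda,\qquad G+(LN)^{1/2}\sim g.$$
Then $\Theta\sim\theta$, $\theta K\lesssim M\lesssim\theta N$ and $g\lesssim N^2$. Fix a small absolute $c_1$, and take $c_0$ from Lemma 3. We call $\lambda\le c_0K$ the *bulk* and $\lambda>c_0K$ the *boundary part*. The latter occurs only for Dirichlet conditions. In the bulk we always fix $l$.

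We use the following fact, valid for a small absolute $c$.

> **(E)** In the bulk, if $G\le g'\le cN^2$, then $K\sim M\sim N$. For fixed $\zeta_j$, the frequency $\zeta_i$ lies in one of two discs of radius $O(g'/N)$.

Indeed, the vectors $(\sqrt3\xi_j,k_j)$ sum to $\ell$, and their lengths agree up to $O(g'/N)$. They form an almost equilateral triangle. Once one side is fixed, another lies within $O(g'/N)$ of two circles that cross transversally.

**Case 2: $\sigma^2\gg g$.** Then $G\ll N^2$, so the block is balanced. Also $\sigma\ge1$ and $\Gamma\lesssim\sigma/N$. The identity
$$\Omega=\sum_j\xi_jv_j-6\xi_1\xi_2\xi_3,$$
together with $|\sum\xi_jv_j|\le2MG$, gives $|\Omega|\gtrsim M\sigma^2$. Since $|\xi_j|\ge\sigma^2/M$, every $\xi$-measure is $O((LM)^{1/2}/\sigma)$.

In the bulk, (E) leaves $O(\langle g/N\rangle)=O(\sigma)$ values of $k_i$. Thus
$$\mu_j\nu_j\lesssim(LM)^{1/2}\sim M(L/N)^{1/2}.$$

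In the boundary part, $\Lambda\sim N$. Since $|k_i^2-k_j^2|\lesssim M^2$, there are $O(M^2)$ pairs $(k_i,k_h)$ for each $\zeta_j$. Since $G\le\sigma^2$, we have $\nu_j(S)\lesssim\sigma$. Thus
$$\Lambda^{-2}\mu_j\nu_j(S)\lesssim N^{-2}M^2(LM)^{1/2}\lesssim M(L/N)^{1/2}.$$

In both situations Lemma 1(b) gives
$$\|q\|_L\lessapprox\frac\sigma N\Big(\frac L{M\sigma^2}\Big)^{1/2}M^{1/2}(L/N)^{1/4}\le\mathcal B.$$

**Case 3: $\sigma^2\lesssim g$, boundary part.** At least two indices $j$ satisfy $|\xi_j|\ge M/2$, and at least two satisfy $|v_i-v_h|\ge G/2$. We may restrict to the set where a fixed $j$ satisfies both.

On unbalanced blocks $G\sim g$, and on balanced blocks $M\sim\theta N$. So (2.5) bounds the $\xi$-measure by $C\theta^{-1/2}L/g$. It also gives $\nu_j(S_\tau)\lesssim\theta^{-1/2}\langle L/K\rangle^{1/2}$.

For fixed $\zeta_j$, the number of pairs $(k_i,k_h)$ is $O(\Lambda^2(g+M^2)/N^2)$, for the following reasons.

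- On a balanced block, $\Lambda\sim N$ and $|k_i^2-k_j^2|+|k_h^2-k_j^2|\lesssim g+M^2$.
- On an unbalanced block with $j\ne3$, we have $g\sim N^2$, and there are $O(K\Lambda)$ pairs.
- On an unbalanced block with $j=3$, we have $g\sim N^2$, and (2.1) forces $\Lambda\sim N$.

Lemma 1(a) and $M\lesssim\theta N$ now give
$$\|q\|_L\lessapprox\min\Big(\theta,\frac{g^{1/2}}N\Big)\frac{g^{1/2}+M}N\,\theta^{-1/2}\Big(\frac Lg\Big)^{1/2}\langle L/K\rangle^{1/4}\lesssim\mathcal B.$$

**Case 4: $\sigma^2\lesssim g$, bulk.** By (E), either $g\sim N^2$ or $\theta\sim1$. Hence $\min(\Theta,\Gamma)\lesssim\theta g^{1/2}/N$. It suffices to prove, for kernels bounded by $1$, that
$$\|q\|_L\lessapprox\theta^{-1}(L/g)^{1/2}\langle L/K\rangle^{1/4}. \tag{3.3}$$

If $G\le\min((LN)^{1/2},cN^2)$, put $r=(L/N)^{1/2}\sim L/g$. Then (E) gives $\mu_j\lesssim r\langle r\rangle$, and (3.3) follows.

Otherwise $G\sim g$. Lemmas 1(a) and 3 give (3.3) on the set where $|z_1\wedge z_3|\ge c_1NK$.

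On the remaining set put $e=z_1/|z_1|$. Then $z_j=t_je+O(c_1K)$, with $\sum t_j=0$ and $|t_j|\sim N_j$. By the choice of $\theta$, some $z_j$ has first coordinate at least $N_j$ in modulus. Thus $|e_1|\sim1$, and $|\xi_j|\sim\theta N_j$ for all $j$. Also $|\omega_\theta(e)|=|e_1||\zeta_1|^2/|z_1|^2\sim1$. Therefore
$$|\Omega|=\theta\,\big|3\omega_\theta(e)t_1t_2t_3+O(c_1KN^2)\big|\gtrsim\theta KN^2.$$
By Lemma 1(c) and (2.5), we may take $\mu_j\lesssim K(L/(\theta K))^{1/2}$ for every $j$. Lemma 1(b) gives
$$\|q\|_L\lessapprox\theta^{-3/4}L^{1/2}N^{-1}(L/K)^{1/4},$$
which implies (3.3). ∎

### Consequences for the nonlinearity

Let $F=P_{N_0}\partial_x(u_{N'}u_{N''})$ with $N'\ge N''$, so that $N=\max(N_0,N')$. Suppose that $|J|\le1/L_0\le1$ and $L\ge\max(L_0,N^{3/5})$. The kernel of $F$ is $\xi_0\mathfrak c$, where $\zeta_0=(\xi_0,k_0)$ is the frequency of the test function.

On a balanced block, $|\xi_0|\lesssim N\Theta\lesssim N(1+N^{3/4}L^{-1/4})\min(\Theta,\Gamma)$. Proposition 2 and (2.4) give
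$$\|F\|_{*,J}\lessapprox\frac L{L_0}\Big[\Big(\frac NL\Big)^{3/4}+\Big(\frac NL\Big)^{1/4}\Big][u_{N'}]_L[u_{N''}]_L. \tag{3.4}$$

On an unbalanced block, $|\xi_0|\lesssim\Theta\min(N_0,N')$ and $\mathcal B\lesssim L^{3/4}/N$. With (2.2), this gives
$$\|F\|_{*,J}\lessapprox\frac{L^{3/4}}{L_0}\,\frac{N_0}N\,\min\Big(1,\frac{N'}{N_0}\Big)^2[u_{N'}]_L[u_{N''}]_L. \tag{3.5}$$

## 4. Unconditional uniqueness

In this section, constants may depend on the $L^\infty_tH^{s_0}$ norms of the solutions.

**Lemma 4.** *Every weak solution $u\in L^\infty(0,T;H^{s_0})$ satisfies $[u_N]_{N^{3/5}}\lesssim N^{-s_0}$.*

*Proof.* Bernstein's inequality gives
$$\|P_{N_0}\partial_x(u^2)\|_2\lesssim N_0\sum_{N',N''}\min(N_0,N',N'')(N'N'')^{-s_0}\lesssim N_0^{2-2s_0}.$$
In particular each $u_{N_0}$ is Lipschitz in time. By (2.3), the bound
$$[u_{N_0}]_{N_0^\alpha}\lesssim N_0^{-s_0}\qquad\text{for all }N_0 \tag{4.1}$$
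holds with $\alpha=17/10$.

Assume (4.1) for some $\alpha\in(3/5,17/10]$. Put $\alpha'=\max(3/5,\alpha-\eta/2)$, and use (3.4) and (3.5) with $L=N^\alpha$ and $L_0=N_0^{\alpha'}$. A balanced block contributes
$$\lessapprox N^{\eta/2+3/10-2s_0}=N^{-\eta/2-s_0}.$$
An unbalanced block contributes
$$\lessapprox N^{3\alpha/4-1-s_0}N_0^{1-\alpha'}\le N^{-1/40}N_0^{-s_0},$$
because $3\alpha/4-1-s_0\le-1/40$ and $3\alpha/4-\alpha'\le-1/10$. These bounds are summable, so (2.3) gives (4.1) for $\alpha'$. After finitely many steps we reach $\alpha=3/5$. ∎

**Proof of (1.2).** Put $U=(u+\tilde u)/2$ and $w=d(D)^{-1/2}(u-\tilde u)$. Then
$$w_t+\partial_x\Delta w=-d(D)^{-1/2}\partial_x\big(U\,d(D)^{1/2}w\big).$$
On an interval $[0,T_0]$ with $T_0\le1$, let
$$\mathsf e=\sup_t\|w(t)\|_2,\qquad \mathsf x=\sup_N[w_N]_{N^{3/5}}.$$
Both are finite, by Lemma 4. On each block we take $L=N^{3/5}$, so that $\mathcal B\lesssim N^{-7/10}(N/K)^{1/4}$.

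Let $\zeta,\zeta',\zeta_U$ be the frequencies of the test function, of $w$ and of $U$. Write $d=|\xi|+\delta$, $d'=|\xi'|+\delta'$ and $d_U$ for the corresponding values of $d(\cdot)$. Up to constant factors, the kernel of the equation is $\mathfrak c\,p_0$, and the symmetrized kernel of $\frac d{dt}\|w\|_2^2$ is $\mathfrak c\,p$, where
$$p_0=\xi\,(d'/d)^{1/2},\qquad p=\Big(\frac\xi d+\frac{\xi'}{d'}\Big)(dd')^{1/2}.$$

To justify the symmetrization, write the energy identity for $P_{<n}w$ in terms of $u-\tilde u$. Its symbol satisfies $|\xi|/d\le1\lesssim K^{6/5}\min(\Theta,\Gamma)$. By Proposition 2, Lemma 4 and (2.2), a block contributes $\lessapprox N^{1/2-2s_0}$. The series converges absolutely, so we may let $n\to\infty$ and symmetrize.

Both $p_0$ and $p$ are $O((dd')^{1/2})$. The symbol $p$ has additional structure.

- If $\xi\xi'\ge0$, then $|\xi|,|\xi'|\le|\xi_U|$ and $dd'\le\sigma^2+\delta d'+\delta'd$.
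- If $\xi\xi'<0$, the signs cancel, and $|p|\le\delta(d'/d)^{1/2}+\delta'(d/d')^{1/2}$.

We claim that each block contributes $\lessapprox N^{-\eta}\mathsf x$ to (2.3), and $\lessapprox N^{-\eta}\mathsf x^2$ to the increment of $\|w\|_2^2$.

*Balanced blocks.* Since $|p_0|\lesssim N\Theta$, the proof of (3.4) gives the factor $N^{3/10-s_0}=N^{-\eta}$. The two observations above give $|p|\lesssim\sigma+N^{2/5}\lesssim N\Gamma$. Also $|p|\lesssim N\Theta$. So the factor in the energy estimate is $N\mathcal BN^{-s_0}\lesssim N^{-\eta}$.

*Unbalanced blocks in which $U$ does not have the lowest frequency.* Here $(dd')^{1/2}\le\Theta(NK)^{1/2}$. Both factors are at most
$$(NK)^{1/2}\,\mathcal B\,\frac{N_2}N\,N_2^{-s_0}\lesssim N^{-\eta}.$$

*Unbalanced blocks in which $U$ has frequency $K$.* The interval in (2.3) has length at most $N_2^{-3/5}$. The first factor is therefore at most
$$N_2^{-3/5}\,\frac{N_2}N\,N\mathcal B\lesssim N^{-3/20}.$$
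We have $\delta,\delta'\lesssim d_U$ and $|d-d'|\lesssim d_U$. The two observations then give $|p|\lesssim d_U\le K\Theta$. The second factor is at most $K^{1-s_0}\mathcal B\lesssim N^{-\eta}$. This proves the claim.

Use the claim for $N>R$ and Bernstein's inequality for $N\le R$. With $\varepsilon_0=CR^{-\eta/2}+C_RT_0$, we obtain
$$\mathsf x\le C\mathsf e+\varepsilon_0\mathsf x,\qquad \mathsf e^2\le\|w(0)\|_2^2+\varepsilon_0\mathsf x^2.$$
Choose $R$ large and then $T_0$ small. It follows that $\mathsf e\le2\|w(0)\|_2$. Iterating over $[0,T]$ proves (1.2). ∎

## 5. Global bounds

Call a locally Lipschitz function $\varphi$ *admissible* if $\varphi=1$ on $[0,1]$ and $s_0\le r\varphi'(r)/\varphi(r)\le2$ for $r>1$. Put $\|f\|_\varphi=\|\varphi(|D|)f\|_2$. For dyadic $n$, consider the truncated problem
$$u_t+\partial_x\Delta u+\tfrac12P_{<n}\partial_x(u^2)=0,\qquad u(0)=P_{<n}u_0. \tag{5.1}$$
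This is an ordinary differential equation in $P_{<n}L^2$ that conserves the $L^2$ norm. Its solution is global and smooth in time.

**Proposition 5.** *The solution of (5.1) satisfies $\sup_{[0,T]}\|u\|_\varphi\le C(1+T)^C$, where $C$ depends only on $\eta$ and a bound for $\|u_0\|_\varphi$.*

*Proof.* Let $R$ be a large dyadic number, chosen at the end. We shall prove $\|u\|_\varphi\lesssim R^2$. This is trivial if $n\le R$, so assume $n>R$. Set
$$A=R^{7/10},\qquad B=R^{1-s_0}=AR^{-\eta},\qquad m(r)=\begin{cases}r,&r\le R,\\ R\varphi(r)/\varphi(R),&r\ge R.\end{cases}$$
With $u^\flat=P_{<R}u$, define
$$E=\|m(|D|)u\|_2^2-\frac13\int_\Sigma(u^\flat)^3.$$
Initially $\|m(|D|)u\|_2\lesssim B$. By the Gagliardo–Nirenberg inequality and $L^2$ conservation, the cubic term is $O(1+\|m(|D|)u\|_2)$.

Fix a sufficiently large $C_1$, and suppose that $\|m(|D|)u\|_2\le C_1B$ on $[0,T_1]\subset[0,T]$. We show that on this interval
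$$|E(t)-E(0)|\lesssim_{C_1}(1+T)R^{-\eta/2}B^2. \tag{5.2}$$
For $R\sim C(1+T)^{2/\eta}$, a continuity argument then gives $T_1=T$, and hence $\|u\|_\varphi\lesssim\varphi(R)\le R^2$.

**Step 1: short-time norms.** Put $\bar N=\max(N,R)$ and
$$\rho_N=\min\{1,B/m(N)\},\qquad L_N=\max\big\{N^{3/5},\min(A,A^{4/3}N^{-1/3})\big\}.$$
These have the following properties.

- $\|u_N\|_2\lesssim\rho_N$. The sequence $\rho_N$ is nonincreasing and $N^2\rho_N$ is nondecreasing.
- $L_{2N}\sim L_N$ and $\bar N^{3/5}\le L_N\le\bar N^{7/10}$.
- For $N\ge R$, we have $\rho_N\le N^{-s_0}$ and $L_N=N^{3/5}$.

We claim that
$$[u_N]_{L_N}\lesssim\rho_N. \tag{5.3}$$
Let $\mathsf x=\sup_N[u_N]_{L_N}/\rho_N$. Checking the ranges $N\le A$, $A\le N\le R$ and $N\ge R$ separately gives
$$\big[(N/L_N)^{3/4}+(N/L_N)^{1/4}\big]\rho_N\lesssim\bar N^{-\eta/4}.$$
By (3.4) with $L\sim L_0=L_{N_0}$, a balanced block contributes $\lessapprox\bar N^{-\eta/4}\mathsf x^2\rho_{N_0}$ to (2.3).

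For an unbalanced block, use (3.5) with $L=\bar N^{7/10}$ and $L_0=\bar N_0^{3/5}$. Since $N_0/(NL_0)\le\bar N^{-3/5}$, we get
$$\|F\|_{*,J}\lessapprox\bar N^{-3/40}\mathsf x^2\rho_{N_0}\qquad\text{for }|J|\le\bar N_0^{-3/5}. \tag{5.4}$$

Thus $\mathsf x\le C+CR^{-\eta/8}\mathsf x^2$. This holds on every interval $[0,T']\subset[0,T_1]$. The quantity $\mathsf x$ is continuous in $T'$ and is $O(1)$ as $T'\to0$. So (5.3) follows for large $R$.

**Step 2: longer intervals away from the diagonals.** Let $\vartheta=R^{-11/100}$. For $R^{3/5}\le K\le R$, write $u_K=u_K^{\rm diag}+u_K^{\rm off}$, where $u_K^{\rm diag}$ is the projection onto $\big||\xi|-|k|\big|\le\vartheta K$. We claim that
$$[u_K^{\rm off}]_{R^{3/5}}\lesssim\rho_K. \tag{5.5}$$
Unbalanced blocks are covered by (5.4). For balanced blocks take $L=A$, and put $W=G^{1/2}+\sigma$.

Where $|\xi_0|\le\vartheta^{-2}W$, we have $|\xi_0|\lesssim\vartheta^{-2}N\min(\Theta,\Gamma)$. By Proposition 2, this region contributes
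$$\lessapprox R^{-3/5}\vartheta^{-2}A^{1/2}\langle A/K\rangle^{1/4}\rho_K^2\lesssim R^{-1/200}\rho_K.$$

Now suppose $W<\vartheta^2|\xi_0|$. The smallest of the three $|\xi|$'s is at most $\sigma$, so it belongs to an input, say $\zeta''$. Let $\zeta'$ be the other input. Both $\xi''^2$ and $|\xi'^2-\xi_0^2|$ are $O(\sigma^2)$. Therefore
$$|k'|=|k_0|+O(\vartheta^2K),\qquad |k''|=(3\xi_0^2+k_0^2)^{1/2}+O(\vartheta^2K).$$
Because $\zeta_0$ is off the diagonals, this forces $\lambda\gtrsim\vartheta K$. It also leaves only $O(\vartheta^4K^2)$ pairs $(k',k'')$ for each $\zeta_0$.

By Lemma 1(a) and (2.5), each dyadic range of $|\xi_0|$ gives $\|\xi_0\mathfrak c\|_A\lessapprox\vartheta|\xi_0|\langle A/|\xi_0|\rangle^{1/2}$ on this region. These bounds sum to $O(\vartheta(K+A))$. Since $K\rho_K\le A$, the contribution is
$$\lessapprox R^{-3/5}\vartheta(K+A)\rho_K^2\lesssim R^{-1/100}\rho_K.$$
Now (2.3) proves (5.5).

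**Step 3: the derivative of $E$.** Put $m_j=m(|\zeta_j|)$ and $p=\sum_j\xi_jm_j^2$. The cubic terms with all frequencies below $R$ cancel, as in conservation of energy. What remains is
$$\frac{dE}{dt}=\frac i3\int_{\max|\zeta_j|\ge R}\mathfrak c\,p\prod_j\hat u(\zeta_j)+\frac12\int_\Sigma P_{<R}\big((u^\flat)^2\big)\,\partial_x\big(u^2-(u^\flat)^2\big). \tag{5.6}$$

On a block with $N\ge R$, let $\kappa=\min(1,N_2/R)$. We claim that
$$|\mathfrak c\,p|\lesssim\kappa K\,m(N)m(N_2)\,\langle\lambda\rangle^{-1}\min(\Theta,\Gamma). \tag{5.7}$$
Write $p=\xi_i(m_i^2-m_j^2)+\xi_h(m_h^2-m_j^2)$.

On a balanced block choose $h$ with $|\xi_h|$ smallest. Then $|\xi_h|\le\sigma$ and $\big||\zeta_i|^2-|\zeta_j|^2\big|\lesssim G+\sigma^2$. This gives $|p|\lesssim m(N)^2N\Gamma$. The bound $|p|\lesssim m(N)^2N\Theta$ is immediate.

On an unbalanced block choose $(i,j,h)=(1,2,3)$. We have $|\xi_1|\lesssim\Theta N_2$ and $|\xi_3|\le\Theta K$. By (2.1), $K+\lambda\gtrsim N$ when $N_2\ll N$, and in all cases
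$$|p|\lesssim m(N)^2\,\Theta\,\frac{N_2}N(K+\lambda).$$
Now (5.7) follows from (2.2) and $(N_2/N)^2m(N)\le\kappa\,m(N_2)$.

**Step 4: the cubic term.** Suppose $L\ge N^{3/5}$ is such that all three factors satisfy $[\,\cdot\,]_L\lesssim\rho_{N_j}$. By (5.7) and Proposition 2, the block contributes $\lessapprox(1+T)B^2\gamma$ to $E(t)-E(0)$, where
$$\gamma=\kappa K\rho_K\,\mathcal B\lesssim\kappa L^{1/2}N^{-1}(K\rho_K+L),\qquad K\rho_K\le N^{1-s_0}.$$
Let $c_2$ be a small absolute constant. There are three cases.

*(i) One of the following holds: $K\ge\min(R,c_2N_2)$; $N^{3/5}\ge A$; or the lowest factor is $u_K^{\rm off}$.* By (5.3) and (5.5), we may take $L=C\kappa^{-1/3}N^{3/5}$. Then $\gamma\lesssim N^{-\eta}+N^{-1/10}$.

*(ii) $K\le R^{3/5}$.* Take $L=N^{7/10}$. Then $\gamma\lesssim(KL)^{3/4}/N\le N^{-1/40}$.

*(iii) The lowest factor is $u_K^{\rm diag}$, with $R^{3/5}<K<\min(R,c_2N_2)$ and $N<R^{7/6}$.* Take $L=A$. Then $\gamma\lesssim R^{1/20}N_2/N$, so a further gain is needed. We show that every kernel $|q|\le\langle\lambda\rangle^{-1}$ supported in this region satisfies
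$$\|q\|_L\lessapprox\vartheta^{1/2}(N/N_2)\,\mathcal B. \tag{5.8}$$
This replaces $\gamma$ by $\vartheta^{1/2}R^{1/20}=R^{-1/200}$. The gain comes from the inequality
$$|\partial_k\omega|\le\partial_\xi\omega/\sqrt3, \tag{5.9}$$
which makes the level curves of $\omega$ transversal to the diagonals.

In the bulk, fix $l$. By (5.9),
$$|\Omega|=|\nabla\omega(\zeta_1)\cdot(\zeta_3-\ell)|+O(K^2N)\gtrsim KN^2.$$
By (2.5), $\mu_1,\mu_2\lesssim KL/N^2$.

For fixed $\zeta_3$, the function $\Omega$ is quadratic in $\zeta_1$, with Hessian $\nabla^2\omega(\ell-\zeta_3)$. Near the diagonals this Hessian is definite, with eigenvalues of size $K$. So the fibre lies in an elliptic annulus of area $O(L/K)$. The measures of its horizontal slices are $O((L/K)^{1/2})$ and are piecewise monotone in $k_1$, with $O(1)$ pieces. Comparing the sum over $k_1$ with an integral gives $\mu_3\lesssim\langle L/K\rangle$.

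Lemma 1(b) now yields
$$\|q\|_L\lessapprox K^{-1/2}\langle L/K\rangle^{1/4}\mathcal B\lesssim R^{-1/4}\mathcal B,$$
which is stronger than (5.8).

In the boundary part, let $\langle\lambda\rangle\sim\Lambda\gtrsim K$. Since $|\xi_3|\sim K$, we may assume $|\xi_j|\gtrsim K$ for a fixed $j\in\{1,2\}$. Fix $\zeta_j$ and $l$, and regard $\Omega$ as a function of $\zeta_3$ on the disc $|\zeta_3|\le2K$. By (5.9) and $K<c_2N_2$,
$$|\partial_{k_3}\Omega|\le\tfrac23|\partial_{\xi_3}\Omega|,\qquad |\partial_{\xi_3}\Omega|\gtrsim N_2^2.$$
Hence $\{|\Omega-\tau|\le3L\}$ meets the diagonal strips in $O(1+\vartheta K+L/N_2^2)=O(\vartheta K)$ values of $k_3$. Summing over $l$, and using (2.5),
$$\mu_j\lesssim\Lambda\vartheta KL/N_2^2,\qquad \nu_j(S_\tau)\lesssim\langle L/K\rangle^{1/2}.$$
Lemma 1(a) gives (5.8).

Summing over all blocks with $N\ge R$ shows that the cubic term in (5.6) obeys (5.2).

**Step 5: the quartic term.** For $N'\ge N''$ and $L=\bar N'^{\,7/10}$, we have
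$$\big\||D_x|^{1/4}P_{<R}(u_{N'}u_{N''})\big\|_{L^2([0,T_1]\times\Sigma)}\lessapprox(1+T)^{1/2}L^{1/4}\min(N'',R)^{1/2}\rho_{N'}\rho_{N''}. \tag{5.10}$$
To see this, fix $l$ and localize the transverse frequencies to intervals of length $O(\min(N'',R))$, as in Lemma 1(c). For free waves on an interval $I$, Plancherel, Cauchy–Schwarz and (2.5) give the constant $|I|^{1/4}\min(N'',R)^{1/2}$. The factor $|D_x|^{1/4}$ cancels the singularity in (2.5).

The same bound holds in $X^+(I)$, whose elements are integrable superpositions of modulated free waves. Square-summing over $\lceil LT_1\rceil$ intervals and using (5.3) proves (5.10).

We have $\min(N'',R)^{1/2}\rho_{N''}\le B^{1/2}$. Also $|\xi|\le R^{1/2}|\xi|^{1/2}$ on the range of $P_{<R}$. Every term of $u^2-(u^\flat)^2$ has $N'\ge R$. So the time integral of the quartic term in (5.6) is at most
$$C(1+T)R^{1/2+C\epsilon}\cdot R^{7/40}B^{1/2}\cdot R^{7/40-s_0}B^{1/2}=C(1+T)R^{-3/20+C\epsilon}B^2.$$
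This completes the proof of (5.2), and of the proposition. ∎

## 6. Proof of the theorem

Part (b) was proved in Section 4. For part (a), let $\mathcal K\subset H^s$ be compact. Its high-frequency tails are uniformly small, and $s_0\le s<2$. So there is an admissible $\varphi$ with $\varphi(r)/r^s\to\infty$ such that $\mathcal K$ is bounded in $\|\cdot\|_\varphi$.

**Existence.** Let $u_0\in\mathcal K$. By Proposition 5, the solutions of (5.1) are bounded in $\|\cdot\|_\varphi$ on bounded time intervals, uniformly in $n$. By Bernstein's inequality, each dyadic piece is Lipschitz in time, uniformly in $n$. A subsequence therefore converges weakly in $L^2$ at every time. By Rellich's theorem it converges strongly in $L^2$ on bounded subsets of $\Sigma$.

For a test function $\phi$, we have $P_{<n}\phi_x\to\phi_x$ uniformly. So the limit $u$ is a global weak solution, and it obeys the bound of Proposition 5. Each $u_N$ is continuous in time, and the $H^s$ tails of $u$ are uniformly small on bounded time intervals. Hence $u\in C([0,\infty);H^s)$.

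**Continuity.** Suppose $u_0^{(j)}\to u_0$ in $H^s$, and let $\mathcal K$ consist of this sequence and its limit. On $[0,T]$, the corresponding solutions are bounded in $H^s$ and have uniformly small $H^s$ tails. By (1.2), their projections to any bounded frequency range converge uniformly in time. Therefore $u^{(j)}\to u$ in $C([0,T];H^s)$. ∎
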